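\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Smallest gaps without mixing]{Smallest gaps between zeros of stationary Gaussian processes: sharp conditions for the Poisson law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Poisson law for the smallest gaps between zeros of a stationary Gaussian process was known for smooth processes whose covariance kernel $\kappa$ tends to $0$ together with all its derivatives. We prove it for every ergodic process with $\kappa\in C^4$ and $1-|\kappa(t)|\geq\psi(t)$ for large $t$, where $\psi$ is nonincreasing and $\int^\infty t^{-2}\psi(t)^{-1/2}dt<\infty$. This integral test is sharp: whenever the integral diverges, there is a smooth ergodic counterexample. If the spectral measure has both atoms and a continuous part, the limit is an explicit Cox process. Among processes with $\limsup_{t\to\infty}|\kappa(t)|<1$, the Poisson law holds if and only if $\kappa\in C^4$ and the process is ergodic.
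\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $f$ be a centered stationary Gaussian process on $\R$ with unit variance and $C^1$ paths. Its covariance kernel, spectral measure and spectral moments are given by
$$\kappa(t)=\E[f(0)f(t)]=\int e^{i\lambda t}\,d\mu(\lambda),\qquad \lambda_k=\int\lambda^k\,d\mu(\lambda).$$
We always exclude the degenerate case in which $\mu$ is carried by a set $\{\pm\omega\}$. Recall that $\lambda_4<\infty$ if and only if $\kappa\in C^4$. By Maruyama's theorem, $f$ is ergodic if and only if $\mu$ has no atoms.

The zeros of $f$ are almost surely simple and locally finite \cite[Chapter 1]{AW}. Let $x_1<x_2<\cdots$ be those in $[0,R]$, and consider the point process
$$\cS_R:=\sum_i\delta_{(R^{1/2}(x_{i+1}-x_i),\,x_i/R)}\qquad\text{on }[0,\infty)\times[0,1].$$
We say that \emph{the Poisson law holds} if, as $R\to\infty$, $\cS_R$ converges in distribution to a Poisson process of intensity $\alpha\,u\,du\,dx$ for some $\alpha\in(0,\infty)$. Feng, G\"otze and Yao \cite{FGY} proved that it holds when $f$ is $C^\infty$ and $\kappa^{(n)}(t)\to0$ as $t\to\infty$ for every $n\geq0$. Their rate is
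$$\alpha_0=\frac{\E[f''(0)^2\mid f(0)=f'(0)=0]}{8\pi\sqrt{\det\operatorname{Cov}(f(0),f'(0))}}=\frac{\lambda_4-\lambda_2^2}{8\pi\sqrt{\lambda_2}}.$$

In this paper we assume only the regularity needed for $\alpha_0$ to be finite, and no decay of correlations. What matters instead is how closely $|\kappa|$ returns to $1$. Our hypothesis is
\begin{equation}\label{UI}
\lim_{\eta\to0}\ \limsup_{R\to\infty}\ \frac1R\int_1^R\frac{\one\{|\kappa(t)|>1-\eta\}}{1-|\kappa(t)|}\,dt=0.
\end{equation}
It holds trivially if $\limsup_{t\to\infty}|\kappa(t)|<1$, and so whenever $\mu$ has a nonzero absolutely continuous part.

Write $f=f_c+f_a$, where $f_c$ and $f_a$ are independent and correspond to the continuous part $\mu_c$ and the atomic part of $\mu$. Put $\gamma_k=\int\lambda^kd\mu_c$. If $\lambda_4<\infty$ and $\mu_c\neq0$, the ergodic theorem defines a positive random variable
\begin{equation}\label{Lambda}
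\Lambda:=\lim_{R\to\infty}\frac1R\int_0^R\frac{\gamma_4-\frac{\gamma_2^2}{\gamma_0}+\big(f_a''+\frac{\gamma_2}{\gamma_0}f_a\big)^2}{8\pi\sqrt{\gamma_0\gamma_2}}\exp\Big(-\frac{f_a^2}{2\gamma_0}-\frac{(f_a')^2}{2\gamma_2}\Big)\,dt .
\end{equation}

\begin{thm}\label{main1}
Assume that $\lambda_4<\infty$, that $\mu$ is not purely atomic, and that \eqref{UI} holds. Then $\cS_R$ converges in distribution to the Cox process which, given $\Lambda$, is Poisson with intensity $\Lambda\,u\,du\,dx$. If $\mu$ has no atoms, then $\Lambda=\alpha_0$ and the Poisson law holds. Otherwise $\Lambda$ is not almost surely constant.
\end{thm}

For example, the Poisson law holds for the Mat\'ern kernel $(1+|t|+t^2/3)e^{-|t|}$, which is not $C^5$. It also holds for $\prod_{k\geq1}\cos(2\pi3^{-k}t)$, which does not tend to $0$.

One might hope that ergodicity and $\lambda_4<\infty$ are enough. This is false, and the next theorem locates the threshold. Let $\sigma_k$ be the $k$-th smallest of the gaps $x_{i+1}-x_i$.

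\begin{thm}\label{main2}
Let $\psi:(0,\infty)\to(0,\infty)$ be nonincreasing, and consider the condition
\begin{equation}\label{envelope}
1-|\kappa(t)|\geq\psi(t)\quad\text{for all large }t.
\end{equation}
\begin{enumerate}
\item[(a)] If $\int_1^\infty\frac{dt}{t^2\sqrt{\psi(t)}}<\infty$, then \eqref{envelope} implies \eqref{UI}. Hence the Poisson law holds for every ergodic $f$ satisfying $\lambda_4<\infty$ and \eqref{envelope}.
\item[(b)] If $\int_1^\infty\frac{dt}{t^2\sqrt{\psi(t)}}=\infty$, there is an ergodic $f$ with $C^\infty$ paths which satisfies \eqref{envelope}, and for which $R^{1/2}\sigma_1\to\infty$ in probability along a sequence $R\to\infty$.
\end{enumerate}
\end{thm}

Thus $1-|\kappa(t)|\geq t^{-2}(\log t)^{p}$ is sufficient when $p>2$, and insufficient when $p=2$. We also prove necessary conditions.

\begin{thm}\label{main3}
\begin{enumerate}
\item[(a)] If $\lambda_4<\infty$ and the Poisson law holds, then $f$ is ergodic and $t^2(1-|\kappa(t)|)\to\infty$ as $t\to\infty$.
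\item[(b)] If $\lambda_4=\infty$ and $\limsup_{t\to\infty}|\kappa(t)|<1$, then the Poisson law fails.
\end{enumerate}
\end{thm}

Theorems \ref{main1} and \ref{main3} have two immediate consequences.

\begin{cor}
Suppose that $\limsup_{t\to\infty}|\kappa(t)|<1$. Then the Poisson law holds if and only if $\lambda_4<\infty$ and $f$ is ergodic. In particular, if $\kappa(t)\to0$, it holds if and only if $\kappa\in C^4$.
\end{cor}

\begin{cor}
Under the assumptions of Theorem \ref{main1}, for $k\geq1$ and $y\geq0$,
$$\lim_{R\to\infty}\PP(R^{1/2}\sigma_k>y)=\E\Big[e^{-\Lambda y^2/2}\sum_{j=0}^{k-1}\frac{(\Lambda y^2/2)^j}{j!}\Big].$$
The location of the $k$-th smallest gap, divided by $R$, is asymptotically uniform on $[0,1]$ and independent of $R^{1/2}\sigma_k$.
\end{cor}

Some cases remain open. We do not decide the Poisson law for each individual kernel lying between the necessary condition of Theorem \ref{main3}(a) and the sufficient condition \eqref{UI}. We also do not identify the limit when $\mu$ is purely atomic or when $\lambda_4=\infty$.

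The proof of Theorem \ref{main1} goes as follows. The argument in \cite{FGY} computes all factorial moments, using the estimates of \cite{AL} for the $k$-point functions of the zeros. Those estimates need high regularity and decay, so we work with one-point and two-point bounds alone. A gap of order $R^{-1/2}$ comes from a critical value of order $1/R$ (Lemma \ref{approx}). The key estimate, Lemma \ref{return}, bounds the chance that a second such critical value is created where $|\kappa|$ is close to $1$. It implies that the small critical values occur at almost uncorrelated places (Lemma \ref{pairs}) and obey a law of large numbers (Lemma \ref{lln}). We then add to $f$ an independent copy of $f_c$ multiplied by $N/R$. Up to a negligible rescaling this preserves the law of $f$, while it moves the small critical values almost independently. Letting $N\to\infty$ gives the limit.

This perturbation device is due to Biskup and Louidor \cite{BL} and rests on an idea of Liggett \cite{Li}. Yakir and Zeitouni \cite{YZ} combined it with a local approximation on a grid to study the minimum modulus of Gaussian trigonometric polynomials, and we borrow both ideas from them. The counterexample in Theorem \ref{main2} hides a branching random walk inside $f$. We analyze it by a quadratic recursion of the kind familiar from percolation on trees \cite{Ly}.

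For related Poisson limits, see \cite{So} on the smallest gaps of determinantal processes, \cite{FY} on the smallest distances between zeros of Gaussian analytic functions, and \cite{FM} on the largest gaps between zeros of stationary Gaussian processes.

\bigskip

\emph{Notation.} We write $\|\cdot\|$ for the norm of $L^2(\PP)$, and $X(G)$ for the integral of a function $G$ against a measure $X$. Positive constants $C$ may depend on $\kappa$ and on parameters that have been fixed, but never on $R$. We put
$$\delta(t):=\sqrt{2(1-|\kappa(t)|)}=\min_\pm\|f(t)\pm f(0)\|.$$
This function is even, subadditive and $\sqrt{\lambda_2}$-Lipschitz, and $\delta(t)\sim\sqrt{\lambda_2}\,|t|$ as $t\to0$.

\section{Small critical values and their correlations}\label{sec:2}

In this section we assume $\lambda_4<\infty$. Let $f''$ be a measurable version of the mean square derivative of $f'$. The vector $V(t)=(f(t),f'(t),f''(t))$ is nondegenerate, and we denote its density by $p$. For $\rho\in(0,1]$ put
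$$e_t(\rho):=\sup_{0<|u|\leq\rho}\Big|\frac{f'(t+u)-f'(t)}{u}-f''(t)\Big|.$$
The paths of $f'$ are locally absolutely continuous, hence differentiable almost everywhere. By stationarity and Fubini's theorem, for each fixed $t$ the Gaussian seminorm $e_t(\rho)$ is almost surely finite and decreases to $0$ with $\rho$. Fernique's theorem then gives $\E e_t(\rho)^3\to0$. The regression of $f$ on $V(t)$ has coefficient functions of class $C^2$. Therefore
\begin{equation}\label{mod}
\E[e_t(\rho)^3\mid V(t)]\leq\varepsilon(\rho)(1+|V(t)|)^3,\qquad\text{where }\varepsilon(\rho)\to0\text{ as }\rho\to0.
\end{equation}

Let $h=R^{-1/2}$, and call the points of $h\Z\cap[0,R]$ \emph{sites}. For a site $t$, define
$$Y_t(s):=Rf(t+hs),\qquad z_t=(z_0,z_1,c_t):=\big(Rf(t),\,f'(t)/h,\,f''(t)\big).$$
The Taylor parabola of $Y_t$ is
$$Q_t(s):=z_0+z_1s+\tfrac12c_ts^2=v_t+\tfrac12c_t(s-\tau_t)^2,$$
which defines $v_t$ and $\tau_t$. For $|s|\leq L$ and $R$ large,
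\begin{equation}\label{taylor}
|Y_t'(s)-Q_t'(s)|\leq|s|\,e_t(Lh),\qquad|Y_t(s)-Q_t(s)|\leq\tfrac12s^2e_t(Lh).
\end{equation}
The vector $z_t$ has density $\frac hRp(z_0/R,hz_1,c)$. Hence $(v_t,\tau_t,c_t)$ has density
\begin{equation}\label{density}
\frac hR\,|c|\,p\Big(\frac{v+c\tau^2/2}{R},\,-hc\tau,\,c\Big).
\end{equation}
There are $(1+o(1))R/h$ sites. Passages to the limit in \eqref{density} will be dominated by means of the bound $(1+|y|)^3p(y)\leq Ce^{-c^2/C}$, where $c$ is the last coordinate of $y$.

Call a site \emph{active} if $\tau_t\in[0,1)$, and set
$$\Xi_R:=\sum_{t\text{ active}}\delta_{(t/R,\,v_t,\,c_t)},\qquad\tilde\cS_R:=\sum_{t\text{ active},\ v_tc_t<0}\delta_{(\sqrt{8|v_t/c_t|},\ t/R)}.$$
Here $\sqrt{8|v_t/c_t|}$ is the distance between the roots of $Q_t$. Let $\cH$ be the class of bounded measurable functions $H(x,v,c)\geq0$ of bounded support on $[0,1]\times\R^2$ that are continuous in $x$, uniformly in $(v,c)$. By \eqref{density},
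$$\E\,\Xi_R(H)\to\nu(H)\quad\text{for }H\in\cH,\qquad\text{where }\nu:=|c|\,p(0,0,c)\,dx\,dv\,dc.$$
Likewise, the expected number of points of $\tilde\cS_R$ in $[0,a]\times[0,1]$ that come from sites with $|c_t|>M$ is at most
\begin{equation}\label{tail}
Ca^2\int_{|c|>M}c^2e^{-c^2/C}dc.
\end{equation}

\begin{lem}\label{approx}
If $G$ is continuous with compact support in $[0,\infty)\times[0,1]$, then $\cS_R(G)-\tilde\cS_R(G)\to0$ in probability.
\end{lem}

\begin{proof}
Suppose that $G(u,x)=0$ for $u\geq a$, and let $L=a+1$. Let $n_t$ be the contribution to $\cS_R(G)$ of the gaps with midpoint in $[t,t+h)$. Let $\tilde n_t$ be the contribution of $t$ to $\tilde\cS_R(G)$.

If $n_t$ or $\tilde n_t$ is nonzero, then $Y_t$ or $Q_t$ has two zeros in $[-L,L]$. Rolle's theorem and \eqref{taylor} then give $|(z_0,z_1)|\leq C(|c_t|+e_t(Lh))$. By \eqref{mod} and Markov's inequality, the conditional probability of this event given $z_t$, multiplied by the density of $z_t$, is at most
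\begin{equation}\label{dom}
C\,\frac hR\,e^{-c^2/C}(1+|(z_0,z_1)|)^{-3}.
\end{equation}
This function is integrable on $\R^3$.

Now fix a value of $z_t$ with $v_tc_t\neq0$ and $\tau_t\notin\{0,1\}$. By \eqref{mod} and \eqref{taylor}, $Y_t-Q_t\to0$ in $C^1[-L,L]$ in conditional probability. The real roots of $Q_t$ are simple, so $n_t-\tilde n_t\to0$ in conditional probability, uniformly over the sites in $[Lh,R-Lh]$. Dominated convergence gives $\E\min(1,|n_t-\tilde n_t|)=o(h/R)$ uniformly over these sites. By \eqref{dom}, each of the $O(1)$ other sites contributes $O(h/R)$. Summing over $t$ proves the lemma.
\end{proof}

Let $\cA(M)$ be the set of active sites with $|v_t|\leq M$. For $\rho\in(0,1)$, let $\cA(M,\rho)$ be the subset on which $|c_t|\leq1/\rho$ and $e_t(\rho)\leq|c_t|/2$. By \eqref{mod} and \eqref{density},
\begin{equation}\label{irregular}
\lim_{\rho\to0}\limsup_{R\to\infty}\E\,|\cA(M)\setminus\cA(M,\rho)|=0.
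\end{equation}

Call $s$ an \emph{$(r,x)$-extremum} if $|f(s)|\leq x$ and $f(s)$ is the minimum or the maximum of $f$ on $[s-r,s+r]$. Suppose that $t\in\cA(M,\rho)$ and, say, $c_t>0$. Then $-hc_t<f'(t)\leq0$, so $f'<0$ on $[t-\rho,t)$ and $f'>0$ on $[t+2h,t+\rho]$. Together with \eqref{taylor}, this gives the following facts for large $R$, with $K=M+3/\rho$.
\begin{enumerate}
\item[(F1)] If $t\in\cA(M,\rho)$, then $|f(t)|\leq K/R$ and $|f'(t)|\leq Kh$, and $[t,t+2h]$ contains a $(\rho/2,K/R)$-extremum.
\item[(F2)] Two sites of $\cA(M,\rho)$ at distance at most $\rho/2$ are at distance at most $2h$.
\end{enumerate}

We come to the key estimate. The joint law of $(f,f')$ at two distant points may be nearly degenerate, so the proof avoids using its density.

\begin{lem}\label{return}
Assume that $\delta(t)>0$ for all $t\neq0$, and fix $r\in(0,1)$. There is $C$ such that, for all $t_0\in\R$ and $x>0$, with $J=[t_0-r/2,t_0+r/2]$,
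$$\PP\big(J\text{ contains an }(r,x)\text{-extremum}\mid f(0),f'(0)\big)\leq Cx\int_{t_0-2r}^{t_0+2r}\frac{dt}{\delta(t)^2}.$$
\end{lem}

\begin{proof}
We may assume that the integral is finite, so that $\delta>0$ on $[t_0-2r,t_0+2r]$. Let
$$g(t)=f(t)-\kappa(t)f(0)-b(t)f'(0),\qquad b=-\kappa'/\lambda_2,$$
be the residual of $f(t)$ after regression on $(f(0),f'(0))$. Put $w(t)=\|g(t)\|\leq1$.

We first show that for every $t$ there is $T$ such that
\begin{equation}\label{geom}
\delta(T)+|t-T|^2\leq Cw(t),\qquad\text{and that}\qquad\|g'(t)\|\leq C\sqrt{w(t)}.
\end{equation}
Write $\kappa,b,w$ for the values at $t$. In $L^2(\mu)$, the function $P(\lambda)=\kappa+ib\lambda$ has norm at most $1$ and lies at distance $w$ from the unimodular function $e^{i\lambda t}$. By Cauchy--Schwarz,
$$\int|1-\kappa^2-b^2\lambda^2|\,d\mu=\int\big|1-|P|\big|\,(1+|P|)\,d\mu\leq2w.$$
The functions $1$ and $\lambda^2$ are linearly independent in $L^1(\mu)$, so $1-\kappa^2+b^2\leq Cw$. Choose $\iota=\pm1$ with $\iota\kappa\geq0$. By Taylor's formula, $\|\iota f(\iota b)-\iota f(0)-bf'(0)\|\leq Cb^2$. Hence the variable $D=f(t)-\iota f(\iota b)$ satisfies
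$$\|D\|\leq w+(1-|\kappa|)+Cb^2\leq Cw.$$
This proves the first bound in \eqref{geom}, with $T=t-\iota b$. Cauchy--Schwarz in $L^2(\mu)$ also gives
$$\|f'(t)-\iota f'(\iota b)\|^2\leq\|D\|\,\|f''(t)-\iota f''(\iota b)\|\leq Cw.$$
Since $\|f'(\iota b)-f'(0)\|\leq C|b|$, we obtain $\|g'(t)\|\leq\|f'(t)-\iota f'(0)\|\leq C\sqrt w$. This proves \eqref{geom}. In particular, $w>0$ on $J$.

By \eqref{geom} and the bound $\|g''\|\leq\sqrt{\lambda_4}$, there is $\epsilon\in(0,r/2]$ such that, for all $t\in J$,
$$\|g(s)-g(t)\|\leq w(t)/2\quad\text{for }s\in I_t:=\big[t-\epsilon\sqrt{w(t)},\,t+\epsilon\sqrt{w(t)}\big].$$
Put $Z=g(t)/w(t)$ and write $f=Z\varphi+f^*$, where $\varphi(s)=\E[g(s)Z]$. The standard normal variable $Z$ is independent of $f^*$, and $f^*$ determines $(f(0),f'(0))$. We have $\varphi\geq w(t)/2$ on $I_t$. So, given $f^*$, both $\min_{I_t}f$ and $\max_{I_t}f$ increase with $Z$ at rate at least $w(t)/2$. An $(r,x)$-extremum in $I_t$ realizes one of these two values. The conditional probability that there is one is therefore at most
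$$\frac{Cx}{w(t)}\leq Cx\int_{I_t}w(s)^{-3/2}ds,$$
where we used $w\leq3w(t)/2$ on $I_t$. Cover $J$ by finitely many intervals $I_t$, $t\in J$, with no point covered more than twice. The probability in the lemma is then at most $Cx\int_{t_0-r}^{t_0+r}w^{-3/2}$.

Finally, let $\delta_*=\delta(T_*)$ be the minimum of $\delta$ on $[t_0-2r,t_0+2r]$. We claim that
$$\delta_*+|t-T_*|^2\leq Cw(t)\qquad\text{for }|t-t_0|\leq r.$$
It suffices to treat small $w(t)$. Then the point $T$ of \eqref{geom} is within $r$ of $t$, so $\delta_*\leq\delta(T)\leq Cw(t)$. Since $|u|\leq C\delta(u)$ for $|u|\leq4$, subadditivity gives $|T-T_*|\leq C\delta(T-T_*)\leq Cw(t)$. The claim follows, and it yields $\int_{t_0-r}^{t_0+r}w^{-3/2}\leq C/\delta_*$. On the other hand, $\delta(t)\leq\delta_*+\sqrt{\lambda_2}|t-T_*|$ gives $\int_{t_0-2r}^{t_0+2r}\delta^{-2}\geq1/(C\delta_*)$. This completes the proof.
\end{proof}

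Let $\kappa_c$ be the covariance kernel of $f_c$. For $\eta>0$ put
$$B_\eta:=\Big\{s\in\R:\max_{0\leq i\leq4}|\kappa_c^{(i)}(s)|>\eta\Big\}.$$

\begin{lem}\label{pairs}
Under the assumptions of Theorem \ref{main1}, fix $M,\rho,\eta$. The expected number of pairs of distinct sites $t,t'\in\cA(M,\rho)$ with $t'-t\in B_\eta$ tends to $0$.
\end{lem}

\begin{proof}
Consider first the pairs with $0<t'-t\leq\rho/2$. By (F2), $t'=t+kh$ with $k\in\{1,2\}$. Fix a value of $z_t$ with $c_t\neq0$ and $\tau_t\in[0,1)$. By \eqref{taylor} and the mean square continuity of $f''$, we have $\tau_{t+kh}\to\tau_t-k<0$ in conditional probability. Dominated convergence in \eqref{density} shows that these pairs contribute $o(1)$.

For the other pairs we apply Lemma \ref{return} with $r=\rho/12$ and $x=K/R$. Its hypothesis holds, because $\delta(t)=0$ for some $t\neq0$ would force $\mu$ to be carried by a countable set. Partition the line of lags into intervals of length $r$. By (F1) and (F2), each $t'$ produces an $(r,x)$-extremum, and each interval accounts for at most three sites $t'$. Also, $\PP(|f(t)|\leq K/R,\ |f'(t)|\leq Kh)\leq Ch/R$. Summing over the intervals and then over $t$, we bound the expected number of pairs by
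\begin{equation}\label{pairint}
\frac CR\int_{B^+\cap[\rho/4,\,R+1]}\frac{ds}{\delta(s)^2},
\end{equation}
where $B^+$ is the $1$-neighborhood of $B_\eta$.

The finite signed measures $\lambda^i\,d\mu_c$, $0\leq i\leq4$, have no atoms. Wiener's theorem therefore gives $R^{-1}\int_0^R|\kappa_c^{(i)}|^2\to0$, so $B_{\eta/2}$ has density zero. The functions $\kappa_c^{(i)}$ are uniformly continuous, so $B^+$ has density zero too. Finally, $\delta^{-2}$ is bounded on $[\rho/4,1]$, and \eqref{UI} says that it is asymptotically uniformly integrable with respect to $ds/R$ on $[1,R]$. Hence \eqref{pairint} tends to $0$.
\end{proof}

\section{Proof of Theorem \ref{main1}}

Write $V=V_c+V_a$ according to $f=f_c+f_a$. Since $\mu_c$ is nonzero and has no atoms, $V_c(0)$ has a nondegenerate Gaussian density $q$. Let $\mathcal I$ be the shift-invariant $\sigma$-field of $f_a$, and define the random measure
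$$\Pi:=\varpi(c)\,dx\,dv\,dc,\qquad\varpi(c):=|c|\,\E\big[q\big((0,0,c)-V_a(0)\big)\mid\mathcal I\big].$$
Then $\E\Pi=\nu$, and $\Pi$ is invariant under translations in $v$. Given $f_c(0)=-f_a(0)$ and $f_c'(0)=-f_a'(0)$, the variable $f_c''(0)$ has mean $\gamma_2f_a(0)/\gamma_0$ and variance $\gamma_4-\gamma_2^2/\gamma_0$. Comparing with \eqref{Lambda}, we find
\begin{equation}\label{Lambda2}
\Lambda=\frac14\int|c|\,\varpi(c)\,dc.
\end{equation}

We start with a law of large numbers.

\begin{lem}\label{lln}
For $H\in\cH$, we have $\limsup_{R\to\infty}\E|\Xi_R(H)-\Pi(H)|\leq\nu(H^2)^{1/2}$.
\end{lem}

\begin{proof}
Let $m_R=\E[\Xi_R(H)\mid f_a]$. Given $f_a$, formula \eqref{density} holds with $p$ replaced by $q(\cdot-V_a(t))$. Hence $m_R\leq C$. Since $q$ is Lipschitz and $V_a$ is mean square continuous,
$$m_R-\frac1R\int_0^R\!\!\iint H(t/R,v,c)\,|c|\,q\big((0,0,c)-V_a(t)\big)\,dv\,dc\,dt\to0\quad\text{in }L^1.$$
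Approximating $H$ by step functions of $x$ and applying the mean ergodic theorem, we get $m_R\to\Pi(H)$ in $L^1$.

Choose $M$ such that $H=0$ for $|v|>M$. Let $H_t$ be the contribution of the site $t$ to $\Xi_R(H)$, and put $X=\sum_{t\in\cA(M,\rho)}H_t$. By Lemma \ref{pairs},
$$\E X^2\leq\E\,\Xi_R(H^2)+o(1)+\E\sum_{t'-t\notin B_\eta}H_tH_{t'}.$$
If $t'-t\notin B_\eta$, all cross-covariances of $V_c(t)$ and $V_c(t')$ have modulus at most $\eta$. Their joint density is then uniformly within $\varepsilon_1(\eta)$ of $q\otimes q$, where $\varepsilon_1(\eta)\to0$ as $\eta\to0$. The set of values of $V(t)$ for which $H_t\neq0$ has volume $O(h/R)$. So, given $f_a$, the last sum has expectation at most $m_R^2+C\varepsilon_1(\eta)$. Letting $\eta\to0$ gives
$$\limsup_{R\to\infty}\,(\E X^2-\E m_R^2)\leq\nu(H^2).$$
Now use the identity
$$\E(X-m_R)^2=\E X^2-\E m_R^2+2\,\E\big[m_R(\Xi_R(H)-X)\big].$$
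By \eqref{irregular}, $\limsup_R\E(\Xi_R(H)-X)\to0$ as $\rho\to0$. Since $m_R\leq C$, the lemma follows.
\end{proof}

Let $\tilde f$ be a copy of $f_c$ independent of $(f_c,f_a)$. Fix $N\geq1$, put $\theta=N/R$, and define
$$f^\theta:=f_a+\sqrt{1-\theta^2}\,f_c+\theta\tilde f.$$
This process has the law of $f$. Let $\Xi_R^\theta$ and $z_t^\theta$ be the corresponding objects.

\begin{lem}\label{perturb}
For $G\in\cH$, as $R\to\infty$,
$$\Xi_R^\theta(G)-\sum_{t\text{ active for }f}G\big(t/R,\,v_t+N\tilde f(t),\,c_t\big)\to0\quad\text{in }L^1.$$
\end{lem}

\begin{proof}
Regard $\Gamma_x(z)=G(x,v,c)\one\{0\leq\tau<1\}$ as a function of $z=(z_0,z_1,c)$. The family $\{\Gamma_x:x\in[0,1]\}$ is compact in $L^1(\R^3)$. The site $t$ contributes $\Gamma_{t/R}(z_t^\theta)-\Gamma_{t/R}(z)$ to the difference in the lemma, where $z=z_t+(N\tilde f(t),0,0)$. A direct computation gives
$$z_t^\theta=\sqrt{1-\theta^2}\,z+\beta,\qquad|\beta|\leq Ch\big(|V_a(t)|+|(\tilde f,\tilde f',\tilde f'')(t)|\big),$$
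where $\beta$ is determined by $(f_a,\tilde f)$. Given $(f_a,\tilde f)$, the density of $z$ is at most $Ch/R$. The expected modulus of the contribution is thus at most
$$\frac{Ch}R\,\E\sup_x\int\big|\Gamma_x(\sqrt{1-\theta^2}\,z+\beta)-\Gamma_x(z)\big|\,dz.$$
This is $o(h/R)$, because translations and dilations act continuously on $L^1$. Summing over the sites completes the proof.
\end{proof}

We now show that, for every $G\in\cH$,
\begin{equation}\label{laplace}
\E e^{-\Xi_R(G)}\to\E e^{-\Pi(1-e^{-G})}.
\end{equation}
Choose $M$ such that $G=0$ unless $|v|,|c|\leq M$, and let $L\geq1$. In this argument the constants do not depend on $N$ or $L$.

In the sum of Lemma \ref{perturb}, keep only the sites with $|v_t|\leq LN+M$ and $|c_t|\leq M$. A discarded term is nonzero only if $|\tilde f(t)|>L$ and $|v_t+N\tilde f(t)|\leq M$. By \eqref{density}, the expected number of such terms is at most $C\,\PP(|\tilde f(0)|>L)\leq C/L$.

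For fixed $N$ and $L$, the number of retained sites is tight. By \eqref{irregular} and Lemma \ref{pairs}, for each $\eta>0$ their mutual distances all lie outside $B_\eta$ with probability tending to $1$. Consider the conditional law, given $f$, of the values of $\tilde f$ at these sites. Its total variation distance from the law of independent $\mathcal N(0,\gamma_0)$ variables therefore tends to $0$ in probability. Let $Z\sim\mathcal N(0,\gamma_0)$, and set
$$H(x,v,c):=\one\{|v|\leq LN+M\}\,\E\big[1-e^{-G(x,v+NZ,c)}\big]\in\cH.$$
Since $\Xi_R^\theta$ has the law of $\Xi_R$, we have shown that
$$\limsup_{R\to\infty}\Big|\E e^{-\Xi_R(G)}-\E\prod_{t\text{ active}}\big(1-H(t/R,v_t,c_t)\big)\Big|\leq C/L.$$

We have $H\leq C/N$ and $\nu(H)\leq\nu(1-e^{-G})$, so $\nu(H^2)\leq C/N$. The product above differs from $e^{-\Xi_R(H)}$ by at most $\Xi_R(H^2)$. By Lemma \ref{lln}, replacing $\Xi_R(H)$ by $\Pi(H)$ costs at most $CN^{-1/2}$ in the limit. Translation invariance in $v$ gives $\E|\Pi(1-e^{-G})-\Pi(H)|\leq C/L$. Altogether,
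$$\limsup_{R\to\infty}\big|\E e^{-\Xi_R(G)}-\E e^{-\Pi(1-e^{-G})}\big|\leq C(L^{-1}+N^{-1/2}),$$
and \eqref{laplace} follows on letting $L,N\to\infty$.

Let $G_0\geq0$ be continuous with compact support in $[0,\infty)\times[0,1]$. Apply \eqref{laplace} to
$$G(x,v,c)=G_0\big(\sqrt{8|v/c|},x\big)\one\{vc<0,\ |c|\leq M\},$$
and let $M\to\infty$ using \eqref{tail}. The substitution $|v|=|c|u^2/8$, identity \eqref{Lambda2} and Lemma \ref{approx} give
$$\E e^{-\cS_R(G_0)}\to\E\exp\Big(-\Lambda\iint\big(1-e^{-G_0(u,x)}\big)\,u\,du\,dx\Big).$$
Convergence of these Laplace functionals is the asserted convergence in distribution.

If $\mu$ has no atoms, then $f_a=0$ and \eqref{Lambda} reduces to $\alpha_0$. If $\mu$ has an atom, a constant $\Lambda$ would contradict Theorem \ref{main3}(a), whose proof uses only Section \ref{sec:2}. This completes the proof of Theorem \ref{main1}.

\section{Proof of Theorem \ref{main2}}

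\begin{proof}[Proof of (a)]
Put $\psi_1=\sqrt{2\psi}$, and choose $t_0\geq1$ such that $\delta\geq\psi_1$ on $[t_0,\infty)$. By subadditivity, $\delta$ has no positive zero. Hence $|u|\leq C\delta(u)$ for $|u|\leq t_0$. For $y>0$ let
$$\ell(y)=\inf\{t\geq t_0:\psi_1(t)\leq2y\}\in[t_0,\infty].$$
If $\delta(s),\delta(t)\leq y$, then $\delta(s-t)\leq2y$, so either $|s-t|\leq Cy$ or $|s-t|\geq\ell(y)$. For small $y$, the set $\{\delta\leq y\}$ thus splits into groups of diameter at most $Cy$, at mutual distance at least $\ell(y)$. The group containing $0$ misses $[1,R]$, so at most $R/\ell(y)$ groups meet $[1,R]$. For large $k_0$ and all $R$, a dyadic decomposition now gives
$$\frac1R\int_1^R\frac{\one\{\delta(t)\leq2^{-k_0}\}}{\delta(t)^2}\,dt\leq C\sum_{k\geq k_0}\frac{2^k}{\ell(2^{-k})}.$$
This is the tail of a convergent series, because
$$\sum_{k\geq0}\frac{2^k}{\ell(2^{-k})}=\int_{t_0}^\infty\sum_{k\geq0}2^k\one\{\psi_1(t)\leq2^{1-k}\}\frac{dt}{t^2}\leq\int_{t_0}^\infty\frac{4\,dt}{t^2\psi_1(t)}<\infty.$$
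Hence \eqref{UI} holds.
\end{proof}

For part (b), note that divergence of the integral forces $\psi(t)\to0$. Put $A_0=1$ and
$$A_j=\min\Big\{1,\ \max\big(\sqrt{\psi(2^{j-2})},\,2^{-j}\big)\Big\}\qquad(j\geq1).$$
The sequence $A_j$ is nonincreasing and tends to $0$, and
\begin{equation}\label{diverge}
A_j\geq2^{-j},\qquad\sum_j2^{-j}/A_j=\infty.
\end{equation}
Let $a_j=(A_j^2-A_{j+1}^2)^{1/2}$. Fix a smooth, even, positive definite function $\chi$ supported in $[-\frac12,\frac12]$, with $\chi(0)=1$. Periodization preserves positive definiteness, so
$$\kappa_0(t):=\sum_{j\geq0}a_j^2\sum_{k\in\Z}\chi(t-2^jk)$$
is a covariance kernel. Let $j(k)$ be the exponent of $2$ in the integer $k$, with $j(0)=\infty$ and $A_\infty=0$. Then
\begin{equation}\label{tree}
\kappa_0(k+s)=\chi(s)\big(1-A_{j(k)+1}^2\big)\qquad\text{for }|s|\leq\tfrac12.
\end{equation}
If $t=k+s\geq1$, then $2^{j(k)-1}\leq t$. Hence $1-|\kappa_0(t)|\geq\psi(t)$ for large $t$.

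The spectral measure of $\kappa_0$ is atomic, and we remove the atoms by a slow modulation. For positive integers $m_1<m_2<\cdots$ with $A_{m_1+1}<1$ and $m_{i+1}\geq m_i+2$, put
$$\kappa_l(t):=\kappa_0(t)\prod_{i=1}^l\cos(2\pi2^{-m_i}t),\qquad\kappa:=\lim_{l\to\infty}\kappa_l.$$

\begin{lem}\label{brw}
Fix $l\geq1$ and $a>0$, and let $F$ be the centered Gaussian process with kernel $\kappa_l$. As $R=2^n\to\infty$, the probability that $F$ has two zeros in $[0,R]$ at distance at most $aR^{-1/2}$ tends to $0$.
\end{lem}

\begin{proof}
Write $m=m_l$ and $\tilde\chi(t)=\chi(t)\prod_{i\leq l}\cos(2\pi2^{-m_i}t)$. Since $\kappa_l=\tilde\chi$ near $0$, the process $F$ is smooth and nondegenerate. By Lemma \ref{approx}, \eqref{tail}, \eqref{irregular} and (F1), it suffices to show that for fixed $r,K$ the probability of an $(r,K/R)$-extremum in $[0,R+1]$ tends to $0$.

Cover $[0,2^m+1]$ by finitely many closed intervals $I$ of length at most $\min(r,\frac12)$, so short that $\tilde\chi\geq\frac12$ on $I-I$. Put $x=K/R$. By the symmetry $F\mapsto-F$, it is enough to prove that for each $I$,
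\begin{equation}\label{goal}
\PP\Big(\big|\min_{I+2^mk}F\big|\leq x\ \text{ for some }0\leq k<2^{n-m}\Big)\to0.
\end{equation}

By \eqref{tree}, the functions $F(\cdot+2^mk)|_I$ have the joint law of the leaves of the following branching random walk in $C(I)$. The tree is binary, with levels $m,\dots,n$, and the nodes at level $j$ are the residues of $k$ modulo $2^{j-m}$. Let $W$ be the Gaussian process on $I$ with kernel $\tilde\chi$; all copies of $W$ below are independent. The root carries $(1-A_{m+1}^2)^{1/2}W$. Each node at level $j>m$ adds $a_jW$ to the value of its parent, and each leaf finally adds $A_{n+1}W$.

Let $g_m,\dots,g_n,g_\infty$ be the successive values along one branch. Then $g_\infty-g_j$ is independent of $(g_m,\dots,g_j)$ and has the law of $A_{j+1}W$. Regress $g_m$ on its value at one point of $I$, as in Lemma \ref{return}. This gives
\begin{equation}\label{anti}
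\PP\big(|\min_I(g_m+\phi)|\leq y\big)\leq Cy\qquad\text{for all }\phi\in C(I),\ y>0.
\end{equation}

Call a leaf a \emph{hit} if its final value has minimum in $[-x,x]$. Let $p_j(g)$ be the probability of a hit below a node of level $j$ carrying $g$. For $j<n$ we have $p_j=2u_j-u_j^2$, where $u_j(g)=\E p_{j+1}(g+a_{j+1}W)$. So the numbers $P_j:=2^j\E p_j(g_j)$ satisfy
\begin{equation}\label{rec}
P_{j+1}-P_j=2^j\,\E u_j(g_j)^2,\qquad\E u_j(g_j)=2^{-j-1}P_{j+1}.
\end{equation}
By \eqref{anti}, $P_n\leq CK$. The probability in \eqref{goal} equals $2^{-m}P_m$.

Suppose that $P_m\geq\varepsilon>0$. Then $P_j\geq\varepsilon$ for all $j$. For $L\geq1$ and $j<n$, let
$$\Omega_j=\{|\min_Ig_j|\leq(K+L)A_{j+1}\}.$$
By \eqref{anti}, $\PP(\Omega_j)\leq C(K+L)A_{j+1}$. By \eqref{diverge}, $x\leq KA_{j+1}$, so off $\Omega_j$ a hit requires $\sup_I|g_\infty-g_j|>LA_{j+1}$. This last event has probability at most $C/L$ and is independent of $g_m$. Take a union bound over the leaves, and apply \eqref{anti} conditionally on the increments. We get
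$$\E[u_j(g_j)\one_{\Omega_j^c}]\leq2^{n-j-1}\cdot Cx\cdot C/L\leq CK2^{-j}/L.$$
Choose $L$, independently of $j$ and $n$, so that this is at most $\varepsilon2^{-j-2}$. Then $\E[u_j(g_j)\one_{\Omega_j}]\geq\varepsilon2^{-j-2}$. Cauchy--Schwarz and \eqref{rec} yield
$$P_{j+1}-P_j\geq\frac{\varepsilon^2}{C(K+L)}\cdot\frac{2^{-j}}{A_{j+1}}.$$
Summing over $m\leq j<n$ and using \eqref{diverge}, we contradict $P_n\leq CK$ once $n$ is large. Thus $P_m\to0$, which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of (b)]
We choose the $m_l$ inductively. Given $m_1,\dots,m_l$, Lemma \ref{brw} provides $R_l\geq l$ such that, for the kernel $\kappa_l$, the following event has probability less than $1/l$: the interval $[0,R_l]$ contains a double zero, or two zeros at distance at most $lR_l^{-1/2}$. This event is closed in $C^1[0,R_l]$.

As $m_{l+1}\to\infty$, we have $\kappa\to\kappa_l$ locally uniformly and $\lambda_4$ stays bounded, whatever the later exponents are. By Kolmogorov's tightness criterion, the corresponding laws converge weakly on $C^1[0,R_l]$. We may therefore choose $m_{l+1}$ so large that the same event has probability less than $2/l$ for the kernel $\kappa$, for every choice of the later exponents.

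The resulting process satisfies $R_l^{1/2}\sigma_1\to\infty$ in probability. Its spectral measure is the convolution of that of $\kappa_0$, which has moments of all orders, with the law of $\sum_i\pm2\pi2^{-m_i}$ for independent fair signs. The latter law has compact support and no atoms. So the process is ergodic and has $C^\infty$ paths. Finally, $|\kappa|\leq|\kappa_0|$ gives \eqref{envelope}.
\end{proof}

\section{Proof of Theorem \ref{main3}}

\begin{proof}[Proof of (a)]
Assume that the Poisson law holds with rate $\alpha$. By Lemma \ref{approx}, $\tilde\cS_R$ has the same limit. In particular, $N_R:=\tilde\cS_R([0,a]\times[0,1])$ converges to a Poisson variable of mean $\alpha a^2/2$.

Suppose that $\mu$ has an atom at $\omega$. The corresponding component of $f$ is a nonzero multiple of $\xi_1\cos\omega t+\xi_2\sin\omega t$, where $\xi=(\xi_1,\xi_2)$ is standard normal. (If $\omega=0$, take $\xi=\xi_1$.) Put $U_K=\min(K,e^{|\xi|^2/2})$. The joint law of $(U_K,V(t))$ does not depend on $t$, so \eqref{density} gives
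$$\lim_{R\to\infty}\E[N_RU_K]=\frac{a^2}{16\pi\sqrt{\lambda_2}}\,\E\big[f''(0)^2U_K\mid f(0)=f'(0)=0\big].$$
Conditioning on $f(0)$ strictly reduces the variance of $\xi_1$, conditioning on $f'(0)$ strictly reduces that of $\xi_2$, and $\xi_1,\xi_2$ remain independent. By H\"older's inequality, the right side is at most $Ca^2$, with $C$ independent of $K$ and $a$. On the other hand,
$$\E[N_RU_K]\geq\frac{\alpha a^2}4\Big(\E U_K-K\,\PP(N_R<\alpha a^2/4)\Big).$$
Letting $R\to\infty$ and then $a\to\infty$ gives $\alpha\,\E U_K\leq4C$. This is absurd, since $\E U_K\to\infty$ as $K\to\infty$. Hence $f$ is ergodic.

Suppose next that $\delta(T)\leq K/T$ for some $K$ along a sequence $T\to\infty$. Take $R=2T$, and choose $\iota=\pm1$ so that $D(s)=f(s+T)-\iota f(s)$ satisfies $\|RD(s)\|\leq2K$. Let $a\geq2$, and consider the sites $t\in[R/6,R/3]$ counted by $N_R$. Their number converges to a Poisson variable of mean $\alpha a^2/12$.

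For such a site, $Q_t$ has alternating signs, and modulus at least $|v_t|$, at the three points $s\in\{\tau_t-a,\tau_t,\tau_t+a\}$. Call the site \emph{faulty} if at one of these points
$$|Y_t(s)-Q_t(s)|+|RD(t+hs)|\geq|v_t|.$$
Given $V(t)$, the variable $RD(t+hs)$ is Gaussian with variance at most $4K^2$ and mean of modulus at most $C|V(t)|$. By \eqref{mod}, \eqref{taylor} and \eqref{density}, the expected number of faulty sites is asymptotically at most
$$\int_{|v|\leq a^2|c|/8}\min\Big(1,\frac{C(1+|c|)}{|v|}\Big)\,d\nu\leq C\log a,$$
with $C$ independent of $a$.

Fix $a$ large. With probability at least $1/2$ for large $R$, one of the sites is not faulty. Then $f$ changes sign twice within $ah$ of $t+h\tau_t$, and twice within $ah$ of $t+h\tau_t+T$. So $\cS_R$ has two points in $[0,2a]\times[0,1]$ whose second coordinates differ by $\frac12+o(1)$. The limiting Poisson process almost surely has no two points whose second coordinates differ by $\frac12$. This contradiction shows that $t\,\delta(t)\to\infty$.
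\end{proof}

\begin{proof}[Proof of (b)]
Since $\limsup|\kappa|<1$ and $\delta$ is subadditive, $\sup_{t\geq1}|\kappa(t)|<1$. Splitting into odd and even parts shows that the covariance determinant of $(f(-d),f(0),f(d))$ is a constant multiple of
$$\int\sin^2(\lambda d)\,d\mu(\lambda)\cdot\iint(\cos\lambda d-\cos\lambda'd)^2\,d\mu(\lambda)\,d\mu(\lambda').$$
By Fatou's lemma and $\lambda_4=\infty$, this quantity divided by $d^6$ tends to infinity as $d\to0$. So the vector is nondegenerate for small $d$, and its density is uniformly $o(d^{-3})$.

Let $x=1/R$, and fix a small $r\in(0,\frac14)$. For integers $1\leq k\leq R-1$, put $I_k=[k-r,k+r]$ and
$$E_k=\Big\{f(k-r)>0,\ f(k+r)>0,\ -x<\min_{I_k}f<0\Big\}.$$
We claim that, for large $R$,
\begin{equation}\label{PZ}
x/C\leq\PP(E_k)\leq Cx,\qquad\PP(E_k\cap E_l)\leq Cx^2\quad(k\neq l).
\end{equation}

Write $f=f(k)\varphi+g$, where $\varphi=\kappa(\cdot-k)\in[\frac12,1]$ on $I_k$ and $g$ is independent of $f(k)$. Given $g$, the minimum over $I_k$ increases with $f(k)$ at rate at least $\frac12$. This gives the upper bound on $\PP(E_k)$. For the lower bound, put $z^*=\max_{I_k}(-g/\varphi)\geq0$. The event $E_k$ occurs if $g(k\pm r)\geq x$ and $z^*-x<f(k)<z^*$. By nondegeneracy, $g(k\pm r)\geq1$ and $z^*\leq C$ hold simultaneously with positive probability, so $\PP(E_k)\geq x/C$.

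For $k\neq l$, regress on two values: $f=f(k)\varphi_1+f(l)\varphi_2+g$. The functions $\varphi_1,\varphi_2$ are Lipschitz, uniformly in $k$ and $l$. For small $r$ we therefore have $|\varphi_1-1|+|\varphi_2|\leq\frac12$ on $I_k$, and $|\varphi_1|+|\varphi_2-1|\leq\frac12$ on $I_l$. Given $g$, the map
$$(f(k),f(l))\mapsto\Big(\min_{I_k}f,\ \min_{I_l}f\Big)$$
is then the identity plus a map that is $\frac12$-Lipschitz in the maximum norm. The preimage of $(-x,0)^2$ has diameter at most $2x$, and the density of $(f(k),f(l))$ is uniformly bounded. This proves \eqref{PZ}. By the second moment method, $\liminf_R\PP(\bigcup_kE_k)=:\varepsilon_0>0$.

Now fix $a>0$ and let $d=aR^{-1/2}$. On $E_k$, there is a gap inside $I_k$ on which $-x<f<0$. If this gap is longer than $3d$, it contains three consecutive points of $d\Z$ at which $|f|<x$. The expected number of such triples in $[0,R]$ is $o(Rd^{-1}x^3d^{-3})=o(1)$. Consequently,
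$$\liminf_{R\to\infty}\PP(R^{1/2}\sigma_1\leq3a)\geq\varepsilon_0\qquad\text{for every }a>0.$$
Under the Poisson law the limit would be $1-e^{-9\alpha a^2/2}$, which is less than $\varepsilon_0$ for small $a$. Hence the Poisson law fails.
\end{proof}

\end{document}
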